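\documentclass[letterpaper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern,amssymb,mathtools}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\Q{\mathbb Q}
\def\RR{\mathbb R}
\def\PP{\mathbb P}
\def\m{\mathfrak m}
\def\p{\mathfrak p}
\def\C{\mathcal C}
\def\HT{H_{T}}
\def\hHT{H^{T}}
\def\AB{AB}
\def\id{\mathrm{id}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\ch}{ch}

\begin{document}

\title[The converse of the localization theorem]{Syzygies in equivariant cohomology and\\ the converse of the localization theorem}
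\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Let \(T\) be a torus of rank~\(r\).
  We determine the graded modules over \(H^{*}(BT;\Q)\) that occur, up to a degree shift,
  as direct summands of the equivariant cohomology of closed \(T\)-manifolds:
  the localization theorem is the only obstruction.
  The module of sections of any vector bundle on~\(\PP^{r-1}_{\Q}\)
  is realized, up to a shift and a free summand, by a compact manifold with boundary.

  For closed orientable manifolds we find which of these bundles are compatible
  with a given amount of exactness of the Atiyah--Bredon sequence.
  For odd~\(r\) we describe the non-free syzygies of the largest possible order.
\end{abstract}

\maketitle

\section{Introduction}

Let \(T\) be a torus of rank~\(r\ge1\), and let \(X\) be a compact smooth \(T\)-manifold or a finite \(T\)-CW complex.
Its rational equivariant cohomology \(\HT^{*}(X)\) is a finitely generated graded module over the polynomial ring \(R=H^{*}(BT)\).
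This module is constrained in two ways.

The first constraint is classical. For a subtorus \(K\subset T\), write \(R_{K}=H^{*}(B(T/K))\subset R\),
and let \(S_{K}\subset R\) be the multiplicative set generated by the elements of~\(H^{2}(BT)\) with non-zero restriction to~\(BK\).
The localization theorem \cite[Ch.~3]{AP} gives an isomorphism
\begin{equation}
  \label{eq:localization}
  S_{K}^{-1}\HT^{*}(X)\cong S_{K}^{-1}\HT^{*}(X^{K}) = S_{K}^{-1}R\otimes_{R_{K}}H_{T/K}^{*}(X^{K}).
\end{equation}

The second one was found by Allday--Franz--Puppe~\cite{AFP}. It concerns the Atiyah--Bredon sequence
\begin{equation}
  \label{eq:AB}
  0\to\HT^{*}(X)\to\HT^{*}(X_{0})\to\HT^{*+1}(X_{1},X_{0})\to\dots\to\HT^{*+r}(X_{r},X_{r-1})\to0,
\end{equation}
where \(X_{i}\) consists of the orbits of dimension at most~\(i\).
Let \(\AB^{*}(X)\) be this complex without the term~\(\HT^{*}(X)\), which is counted as position~\(-1\).
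They prove the following \cite[Thms.~1.1, 1.2, Cor.~1.4]{AFP}.
\begin{itemize}
\item[(A)] Exactness of~\eqref{eq:AB} at the positions \(\le j-2\) is equivalent to \(\HT^{*}(X)\) being a \(j\)-th syzygy.
\item[(B)] One has \(H^{i}(\AB^{*}(X))=\Ext_{R}^{i}(\hHT_{*}(X),R)\), where \(\hHT_{*}(X)\) is their equivariant homology.
  For a closed connected orientable manifold, \(\hHT_{*}(X)\) is a shift of~\(\HT^{*}(X)\).
\item[(C)] For such a manifold, \(\HT^{*}(X)\) is free as soon as it is a syzygy of order \(\ge r/2\).
\end{itemize}
The case \(j=2\) of~(A) describes the spaces whose equivariant cohomology can be computed from~\(X_{1}\)
by the method of Chang--Skjelbred~\cite{CS} and Goresky--Kottwitz--MacPherson~\cite{GKM}.

Examples that are not free have been found one family at a time.
There are the mutants of Franz--Puppe~\cite{FP}, the toric varieties in \cite[Sec.~6.1]{AFP},
and the big polygon spaces of Franz~\cite{Franz}, see also Franz--Huang~\cite{FH}.
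The latter show that every order allowed by~(C) occurs.
In the examples of maximal order in these papers, the non-free summands are syzygies in a Koszul complex.
Commutative algebra offers far more: each vector bundle on projective space gives a second syzygy.
This raises two questions.
\begin{enumerate}
\item Which \(R\)-modules occur in equivariant cohomology?
\item Which ones occur for closed orientable manifolds for which a given part of~\eqref{eq:AB} is exact?
\end{enumerate}

Call a finitely generated graded \(R\)-module~\(M\) \emph{locally constant} if, for each subtorus~\(K\),
the localization \(S_{K}^{-1}M\) is a direct summand of \(S_{K}^{-1}R\otimes_{R_{K}}N\)
for some finitely generated graded \(R_{K}\)-module~\(N\).
No compatibility between different subtori is required.
By~\eqref{eq:localization}, every direct summand of~\(\HT^{*}(X)\) is locally constant.
Our main result is the converse. We write \(M[l]\) for \(M\) with all degrees raised by~\(l\).

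\begin{theorem}
  \label{thm:main}
  For a finitely generated graded \(R\)-module~\(M\) the following are equivalent.
  \begin{enumerate}
  \item\label{m1} \(M\) is locally constant.
  \item\label{m2} Some \(M[l]\) is a direct summand of \(\HT^{*}(X)\) for a finite \(T\)-CW complex~\(X\).
  \item\label{m3} Some \(M[l]\) is a direct summand of \(\HT^{*}(X)\) for a closed connected orientable smooth \(T\)-manifold~\(X\).
  \end{enumerate}
  If \(M\) is locally constant and a \(j\)-th syzygy, then in~\eqref{m2} one can choose a compact manifold with boundary
  for which \eqref{eq:AB} is exact at the positions \(\le j-2\).
\end{theorem}

Corollary~\ref{cor:Lie} carries the equivalence over to all compact connected Lie groups.

Let \(\m\) be the maximal graded ideal of~\(R\).
We say that \(M\) is \emph{free on the punctured spectrum} if it becomes free at each homogeneous prime \(\p\ne\m\).
The module of twisted sections of a vector bundle on~\(\PP^{r-1}_{\Q}\) (\(r\ge2\)) is of this kind.
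For these modules the complementary summand can be taken to be free.

\begin{theorem}
  \label{thm:bundles}
  If \(M\) is free on the punctured spectrum, then there is a compact smooth \(T\)-manifold~\(X\) with boundary such that
  \(\HT^{*}(X)\cong M[l]\oplus F\) for some~\(l\) and some free module~\(F\).
\end{theorem}

\begin{corollary}
  \label{cor:AB}
  Let \(L_{1}\), \dots,~\(L_{r}\) be arbitrary graded \(R\)-modules of finite length.
  There are a compact smooth \(T\)-manifold~\(X\) with boundary and an integer~\(l\) such that
  \(H^{i}(\AB^{*}(X))\cong L_{i}[l]\) for \(1\le i\le r\).
\end{corollary}

We answer the second question for modules that are free on the punctured spectrum.
By~(C) we may assume \(r>2j\). If \(r\ge2j+2\), then (A) and~(B) are the only restrictions.

\begin{theorem}
  \label{thm:closed}
  Let \(j\ge1\) and \(r\ge2j+2\), and let \(M\) be free on the punctured spectrum. The following are equivalent.
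  \begin{enumerate}
  \item\label{c1} There is a closed connected orientable smooth \(T\)-manifold~\(X\) such that
    \(\HT^{*}(X)\) is a \(j\)-th syzygy and has some \(M[l]\) as a direct summand.
  \item\label{c2} \(M\) is a \(j\)-th syzygy, and \(\Ext_{R}^{i}(M,R)=0\) for \(1\le i\le j-2\).
  \end{enumerate}
\end{theorem}

For instance, if \(r\ge6\), then every vector bundle on~\(\PP^{r-1}_{\Q}\) appears
in a closed manifold to which the Chang--Skjelbred method applies.
The remaining case \(r=2j+1\) is more rigid. Here \(\Omega^{j}L\) denotes the \(j\)-th syzygy module of~\(L\).

\begin{theorem}
  \label{thm:maximal}
  Let \(r=2j+1\ge3\), and let \(X\) be a closed connected orientable smooth \(T\)-manifold such that \(\HT^{*}(X)\) is a \(j\)-th syzygy.
  Then there is a module~\(L\) of finite length such that, up to free summands,
  \begin{equation*}
    \HT^{*}(X)\cong\Omega^{j}L\oplus\Omega^{j+2}L[-1].
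  \end{equation*}
  Conversely, for each module~\(L_{0}\) of finite length there is such a manifold with
  \(L=L_{0}[l]\oplus\Ext_{R}^{r}(L_{0},R)[l']\) for suitable \(l\) and~\(l'\).
\end{theorem}

These results are additive and stable. They allow degree shifts and extra summands, and they do not prescribe the cup product.
We do not know for which modules the complement in Theorem~\ref{thm:main} can be chosen free.
All our spaces have fixed points, so we make no progress on the toral rank conjecture, see Remark~\ref{rem:toral-rank}.

The closest general result is the algebraic model for rational \(T\)-spectra of Greenlees--Shipley~\cite{GS2}.
It describes a spectrum by a compatible system of differential modules, indexed by the subgroups of~\(T\).
The issue in Theorem~\ref{thm:main} is that a single module comes without such a system,
and that most maps between equivariant cohomology modules are not induced by maps of spaces or spectra.
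We do not use that model, apart from its elementary part about free actions~\cite{GS1}.
Realizability up to direct summands was studied for Tate cohomology of finite groups by Benson--Krause--Schwede~\cite{BKS}.

The proof rests on a local-to-global principle, Proposition~\ref{prop:local-global}.
It combines two older ideas. One is the construction of geometric resolutions from Grassmannians,
due to Atiyah~\cite{Atiyah} and Hodgkin~\cite{Hodgkin} in \(K\)-theory.
The other is Takahashi's observation~\cite{Takahashi} that a module~\(M\) is a summand of a syzygy of~\(M/xM\)
if \(x\) is \(M\)-regular and annihilates \(\Ext^{1}(M,\Omega M)\).
The induction behind Theorem~\ref{thm:bundles} is modelled on Horrocks' treatment of vector bundles~\cite{Horrocks}.

\medbreak

Section~\ref{sec:algebra} contains the algebra, including a descent lemma for locally constant modules.
In Section~\ref{sec:cochains} we establish the three topological facts that we use.
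Theorem~\ref{thm:main} is proved in Section~\ref{sec:main} and the other results in Section~\ref{sec:applications}.
Section~\ref{sec:examples} gives examples.

\section{Algebraic background}
\label{sec:algebra}

\subsection{Standing assumptions}

Coefficients are rational throughout. Modules are graded and, unless we say otherwise, finitely generated.
Maps are homogeneous. Isomorphisms and direct sum decompositions preserve degrees.
We write \(M^{*}=\Hom_{R}(M,R)\).

\subsection{Syzygies}
\label{sec:syzygies}

Given a free presentation \(F_{1}\to F_{0}\to M\to0\), set \(\Omega M=\ker(F_{0}\to M)\) and \(\Tr M=\coker(F_{0}^{*}\to F_{1}^{*})\).
Both are well defined up to free summands, and both commute with direct sums and flat base change up to projective summands.
A module is a \(j\)-th syzygy if it fits into an exact sequence \(0\to M\to F^{1}\to\dots\to F^{j}\) with free modules~\(F^{i}\).
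Over the regular ring~\(R\) this is equivalent to
\begin{equation}
  \label{eq:torsionless}
  \Ext_{R}^{i}(\Tr M,R)=0\qquad\text{for \(1\le i\le j\),}
\end{equation}
see~\cite{AuB}. Dualizing a free resolution of~\(\Tr M\), one then finds that \(M\) and \(\Omega^{j}\Tr\Omega^{j}\Tr M\) agree up to free summands.

Suppose that \(M\) is free on the punctured spectrum, and let \(j\le r\).
Then \(M\) is a \(j\)-th syzygy if and only if \(\depth M\ge j\).
The local cohomology modules \(H_{\m}^{i}(M)\) have finite length for \(i<r\).
We use local duality \cite[Sec.~3.6]{BH}: up to a shift, \(H_{\m}^{i}(M)\) is the graded \(\Q\)-dual of \(\Ext_{R}^{r-i}(M,R)\).

\subsection{Differential graded modules}

Let \(D(R)\) be the derived category of dg~\(R\)-modules, with suspension \(\Sigma Y=Y[-1]\).
An object is perfect if and only if its cohomology \(H(Y)\) is finitely generated, and then \(Y^{\vee}\) denotes its derived \(R\)-dual.
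We write \(\Hom^{*}(Y,Y')\) for the graded module of morphisms of all degrees.
Modules are regarded as objects of~\(D(R)\) with zero differential, and complexes of modules via their total complexes.

If \(F\) is a free module, then \(\Hom^{*}(F,Y)=\Hom_{R}(F,H(Y))\).
Hence an object with free cohomology is isomorphic to its cohomology; we call it \emph{free}.
The same holds over the graded localizations of~\(R\).
Schanuel's lemma takes the following form.

\begin{lemma}
  \label{lem:schanuel}
  Let \(F\to Y\) and \(F'\to Y\) be morphisms from free objects, with fibres \(C\) and~\(C'\).
  If they have the same image in~\(H(Y)\), then \(C\oplus F'\cong C'\oplus F\).
\end{lemma}

\begin{proof}
  Each of the two morphisms factors through the other one. Both sides are therefore isomorphic to the fibre of \(F\oplus F'\to Y\).
\end{proof}

\subsection{Locally constant modules}

An \(R\)-module is \emph{extended from~\(R_{K}\)} if it has the form \(R\otimes_{R_{K}}N\).
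Clearing denominators, we see that \(M\) is locally constant if and only if for each~\(K\) there is an \(f\in S_{K}\)
such that \(f\cdot\id_{M}\) factors through a module extended from~\(R_{K}\).
Locally constant modules are closed under shifts, direct sums and summands.
By Section~\ref{sec:syzygies} they are also closed under \(\Omega\) and~\(\Tr\).

The modules~\(N\) in the definition are arbitrary.
To argue by induction on the rank we have to improve them.

\begin{lemma}
  \label{lem:descent}
  Let \(M\) be locally constant and \(K\subset T\) a subtorus.
  There are an \(f\in S_{K}\) and an \(R_{K}\)-module~\(N\), locally constant with respect to the torus~\(T/K\),
  such that \(f\cdot\id_{M}\) factors through \(R\otimes_{R_{K}}N\).
\end{lemma}

\begin{proof}
  Write \(B=R_{K}\) and \(R=B[s_{1},\dots,s_{k}]\) with linear forms~\(s_{i}\).
  A linear form in~\(S_{K}\) is monic in one of the~\(s_{i}\), up to a scalar. Hence
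  \begin{equation}
    \label{eq:regular}
    \text{elements of \(S_{K}\) act injectively on \(R\otimes_{B}W\), for every \(B\)-module \(W\).}
  \end{equation}
  Choose \(u\colon M\to R\otimes_{B}N_{0}\) and \(v\colon R\otimes_{B}N_{0}\to M\) with \(vu=f\in S_{K}\).
  Let \(\Lambda=\End_{B}(N_{0})\), and expand
  \begin{equation*}
    e=uv=\sum_{\alpha}s^{\alpha}\varphi_{\alpha}\in R\otimes_{B}\Lambda,\qquad\varphi_{\alpha}\in\Lambda.
  \end{equation*}
  Let \(I\subset\Lambda\) be the two-sided ideal generated by the~\(\varphi_{\alpha}\).
  We have \(fe=e^{2}\in R\otimes_{B}I^{2}\). By~\eqref{eq:regular} for \(W=\Lambda/I^{2}\), this gives \(I=I^{2}\).

  It follows that \(I=\Lambda\varepsilon\Lambda\) for an idempotent \(\varepsilon\in I\) of degree~\(0\).
  Indeed, let \(J\) be the graded Jacobson radical of~\(\Lambda\).
  The image of~\(I\) in the finite-dimensional semisimple algebra \(\Lambda/J\) is generated by an idempotent of degree~\(0\).
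  It lifts to an idempotent \(\varepsilon\in I\) because \(\Lambda\) is finite-dimensional in degree~\(0\).
  Then \(I=I^{n}\subset\Lambda\varepsilon\Lambda+J^{n}\) for all~\(n\), and in any given degree \(J^{n}\) vanishes for large~\(n\).

  Consequently \(e\), and with it \(f^{2}\cdot\id_{M}=veu\), factors through a finite sum of shifts of \(R\otimes_{B}\varepsilon N_{0}\).
  It remains to show that \(\varepsilon N_{0}\) is locally constant.

  Let \(L\supsetneq K\) be a subtorus, and set \(S=S_{L/K}\subset B\).
  Consider the homogeneous \(\varphi\in\Lambda\) such that, for some \(g\in S\), the map \(g\varphi\) factors through a \(B\)-module extended from~\(R_{L}\).
  They are the homogeneous elements of a two-sided ideal \(\mathfrak a\subset\Lambda\), and \(\Lambda/\mathfrak a\) has no \(S\)-torsion.
  We must prove \(\varepsilon\in\mathfrak a\).

  As \(M\) is locally constant, there is an \(h\in S_{L}\) such that \(he=u(h\cdot\id_{M})v\) factors through an \(R\)-module extended from~\(R_{L}\).
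  Fix a linear form \(\lambda\in S\). For \(c\in\Q^{k}\) let \(\sigma_{c}\colon R\to B\) be the map of \(B\)-algebras with \(s_{i}\mapsto c_{i}\lambda\).
  A linear factor \(b+\sum m_{i}s_{i}\) of~\(h\) is sent to \(b+(\sum m_{i}c_{i})\lambda\).
  This lies in~\(S\) for all~\(c\) if all \(m_{i}\) vanish, and otherwise for all \(c\) outside an affine hyperplane.
  So \(\sigma_{c}(h)\in S\) for a Zariski dense set of~\(c\). For these~\(c\), base change along~\(\sigma_{c}\) shows
  \begin{equation*}
    \sum_{\alpha}c^{\alpha}\lambda^{|\alpha|}\varphi_{\alpha}\in\mathfrak a.
  \end{equation*}
  By density each \(\lambda^{|\alpha|}\varphi_{\alpha}\) lies in~\(\mathfrak a\), hence so does each~\(\varphi_{\alpha}\).
  Thus \(\varepsilon\in I\subset\mathfrak a\).
\end{proof}

\section{Equivariant cochains of finite spectra}
\label{sec:cochains}

\subsection{Standing assumptions}

We use the homotopy category of finite \(T\)-spectra~\cite{LMS}, with all groups of morphisms tensored with~\(\Q\).
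Each object is a desuspension \(\Sigma^{-V}X\) of a finite pointed \(T\)-CW complex by a representation.
Let \(\C\) be the \emph{opposite} of this category, so that morphisms point in the same direction as in cohomology.
It is triangulated, the smash product (written~\(\otimes\)) makes it symmetric monoidal, and each object~\(Z\) has a dual~\(Z^{\vee}\).

The rational cochains on~\(BT\) are equivalent to~\(R\) as a commutative dg~algebra.
Taking reduced cochains of Borel constructions therefore defines an exact functor
\begin{equation*}
  \Phi\colon\C\to D(R),\qquad H(\Phi X_{+})=\HT^{*}(X),
\end{equation*}
with values in perfect objects.
By the Eilenberg--Moore theorem and the Thom isomorphism it has these standard properties:
it preserves tensor products, hence duals; \(\Phi S^{V}\cong R[\dim V]\);
and \(\Phi_{T}Z\cong R\otimes_{R_{K}}\Phi_{T/K}Z\) for a finite \(T/K\)-spectrum~\(Z\).

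An object of~\(D(R)\) is \emph{realizable} if it is isomorphic to some~\(\Phi Z\).
Realizable objects are closed under shifts, finite sums and tensor products, and they include the free ones.
They are not closed under cones, because \(\Phi\) is not full.

\subsection{Free orbits}

The following is a special case of~\cite{GS1}.

\begin{lemma}
  \label{lem:finite-length}
  Let \(Y\in D(R)\) have finite-dimensional cohomology. Then \(Y\cong\Phi W\) for an object \(W\in\C\) such that
  \(\Phi\colon\C(Z,W)\to D(R)(\Phi Z,\Phi W)\) is bijective for all \(Z\in\C\).
\end{lemma}

\begin{proof}
  We have \(\Phi T_{+}=\Q\). For \(W=T_{+}\) the left-hand side is the rational stable homotopy group \(\pi_{0}(Z)\otimes\Q=H_{0}(Z)\) of the underlying spectrum.
  The right-hand side is dual to \(H^{0}(\Phi Z\otimes_{R}^{\mathbb L}\Q)=H^{0}(Z)\), and the map is evaluation.
  So it is bijective. By the five lemma the same holds for all~\(W\) obtained from shifts of~\(T_{+}\) by finitely many cones.
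  Since \(Y\) is obtained from shifts of~\(\Q\) by finitely many cones, induction on their number produces~\(W\).
\end{proof}

\subsection{Geometric resolutions}

\begin{lemma}
  \label{lem:cover}
  Let \(Z\in\C\), and let \(H\subset H(\Phi Z)\) be a submodule of finite codimension over~\(\Q\).
  There is a morphism \(F\to Z\) in~\(\C\) such that \(\Phi F\) is free and the image of \(H(\Phi F)\to H(\Phi Z)\) equals~\(H\).
\end{lemma}

\begin{proof}
  Assume first \(H=H(\Phi Z)\).
  Tensoring with representation spheres only shifts degrees, and a pointed \(T\)-complex~\(X\) is a stable summand of~\(X_{+}\).
  So we may take \(Z=X_{+}\) for a finite \(T\)-CW complex~\(X\).
  It is enough to find an~\(F\) whose image contains a given class \(\alpha\in\HT^{*}(X)\), since we can then add up over a finite set of generators.
  As the suspension of~\(X_{+}\) is a stable summand of \((X\times S^{1})_{+}\), we may also assume that \(\alpha\) has even degree~\(2d\).

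  Let \(E_{n}\) be the Milnor approximations to~\(ET\), and set \(X_{(n)}=X\times_{T}E_{n}\).
  Choose \(n\) so large that \(\HT^{2d}(X)\to H^{2d}(X_{(n)})\) is injective.
  By the Atiyah--Segal completion theorem \cite[Thm.~2.1]{AS} there is an \(n'\ge n\) such that
  the image of \(K(X_{(n')})\to K(X_{(n)})\) is contained in the image of~\(K_{T}(X)\).
  The Chern character of~\(X_{(n')}\) is a rational isomorphism.
  Hence a non-zero multiple of~\(\alpha\) equals \(\ch_{d}(\xi)-\ch_{d}(\xi')\) for two complex \(T\)-vector bundles \(\xi\) and~\(\xi'\) on~\(X\).

  Both bundles are subbundles of trivial ones \(X\times V\), see~\cite{Segal}.
  So \(\alpha\) is pulled back along an equivariant map from~\(X\) to a finite union~\(G\) of products of Grassmannians of representations.
  The module \(\HT^{*}(G)\) is free because \(H^{*}(G)\) vanishes in odd degrees. We take \(F=G_{+}\).

  Now let \(H\) be arbitrary. Embed \(H(\Phi Z)/H\) into a finite sum~\(E\) of shifts of the graded injective hull of~\(\Q\).
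  Since \(E\) is injective, the map \(H(\Phi Z)\to E\) comes from a morphism \(\Phi Z\to E\) in~\(D(R)\).
  Since \(\Phi Z\) is perfect, this morphism factors through a submodule of~\(E\) of finite length.
  Lemma~\ref{lem:finite-length} realizes the result by a morphism \(Z\to W\) in~\(\C\), whose kernel in cohomology is~\(H\).
  Apply the first part to the fibre of \(Z\to W\).
\end{proof}

\subsection{Manifolds}

We recall how to pass from spectra to manifolds.

\begin{lemma}
  \label{lem:manifolds}
  Let \(Z\in\C\) and \(Y=\Phi Z\). There are a compact connected smooth \(T\)-manifold~\(N\) with boundary,
  a closed connected orientable smooth \(T\)-manifold~\(X\) and integers \(l\),~\(n\) such that
  \begin{gather*}
    \HT^{*}(N)\cong H(Y)[l]\oplus R,\qquad \hHT_{*}(N)\cong H(Y^{\vee})[-l]\oplus R,\\
    \HT^{*}(X)\cong\HT^{*}(N)\oplus\hHT_{*}(N)[n].
  \end{gather*}
\end{lemma}

\begin{proof}
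  After a suspension, which shifts~\(Y\) by some~\(l\), we may assume that \(Z\) is a connected finite pointed \(T\)-CW complex.
  We claim that it is \(T\)-homotopy equivalent to a compact invariant submanifold~\(N\) of codimension~\(0\) in a representation~\(V\).

  Suppose that \(N\subset V\) has been found for a subcomplex, and that a further cell \(T/G\times D^{i}\) is attached by a map \(S^{i-1}\to N^{G}\).
  Make this map smooth with image in the interior of~\(N\), and extend it to a smooth map \(\varphi\colon D^{i}\to V^{G}\).
  Pick a representation~\(U\) and a point \(u\in U\) with isotropy group~\(G\).
  Let \(N'=N\times D\times[-1,0]\), where \(D\) is a large invariant disc in \(U\oplus\RR^{i}\). The equivariant embedding
  \begin{equation*}
    T/G\times D^{i}\to V\oplus U\oplus\RR^{i}\oplus\RR,\qquad (tG,z)\mapsto\bigl(t\varphi(z),tu,z,1-|z|^{2}\bigr)
  \end{equation*}
  meets \(N'\) exactly in \(T/G\times S^{i-1}\), and does so transversally in the interior of the top face.
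  Adding a tubular neighbourhood of its image to~\(N'\) and smoothing corners completes the inductive step.

  Let \(n=\dim V\), which we may take to be positive. We have \(\Phi N_{+}\cong Y[l]\oplus R\).
  By Atiyah duality \cite[Ch.~III]{LMS}, \(N/\partial N\) is the \(V\)-th suspension of the dual of~\(N_{+}\).
  Together with equivariant Poincar\'e--Lefschetz duality~\cite{AFP2} this gives
  \begin{equation*}
    \hHT_{*}(N)[n]\cong\HT^{*}(N,\partial N)\cong H\bigl((\Phi N_{+})^{\vee}\bigr)[n].
  \end{equation*}
  Let \(X\) be the double of~\(N\). It retracts onto~\(N\), so that \(\HT^{*}(X)\cong\HT^{*}(N)\oplus\HT^{*}(N,\partial N)\).
\end{proof}

\section{The main result}
\label{sec:main}

\subsection{A local-to-global principle}

Let \(Y\in D(R)\) be perfect. Consider the homogeneous \(f\in R\) such that \(f\cdot\id_{Y}\) factors through a realizable object.
Since realizable objects are closed under shifts and sums, these are the homogeneous elements of an ideal \(J(Y)\subset R\).
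It is the unit ideal if and only if \(Y\) is a retract of a realizable object.

\begin{proposition}
  \label{prop:local-global}
  If \(J(Y)\) contains a power of~\(\m\), then \(Y\) is a retract of a realizable object.
\end{proposition}

\begin{proof}
  We use induction on the Krull dimension of~\(H(Y)\).
  If \(H(Y)\) has finite length, then Lemma~\ref{lem:finite-length} applies. Assume that it has positive dimension.

  \emph{Step 1: cutting down the support.}
  As \(J(Y)\) is finitely generated, there is a \(P_{0}\in\C\) such that \(f\cdot\id_{Y}\)
  factors through a finite sum of shifts of~\(\Phi P_{0}\) for each homogeneous \(f\in J(Y)\).
  Choose a character whose first Chern class \(\ell\in H^{2}(BT)\) lies in no associated prime \(\p\ne\m\)
  of the finitely generated modules \(H(Y)\) and \(\Hom^{*}(\Phi P_{0},Y)\).
  Choose \(n\ge1\) with \(x=\ell^{n}\in J(Y)\), and put \(Y'=Y[2n]\). We get a triangle
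  \begin{equation*}
    Y'\xrightarrow{\;x\;}Y\xrightarrow{\;\pi\;}Q\xrightarrow{\;\partial\;}\Sigma Y'
  \end{equation*}
  and a factorization \(x=\beta\alpha\) with \(\alpha\colon Y'\to\Phi P\) and \(\beta\colon\Phi P\to Y\),
  where \(P\) is a finite sum of shifts of~\(P_{0}\).

  Let \(V\) be the sum of \(n\) copies of the character. Then \(Q\cong Y\otimes_{R}^{\mathbb L}\Phi S(V)_{+}\), which shows \(J(Q)\supset J(Y)\).
  By the choice of~\(\ell\), the dimension of~\(H(Q)\) is smaller than that of~\(H(Y)\).
  So by induction there are \(Z\in\C\) and morphisms \(\iota\colon Q\to\Phi Z\) and \(\rho\colon\Phi Z\to Q\) with \(\rho\iota=\id\).

  \emph{Step 2: a morphism in~\(\C\).}
  Let \(H\) be the kernel of the map
  \begin{equation*}
    H\bigl(\Phi(P^{\vee}\otimes Z)\bigr)=\Hom^{*}(\Phi P,\Phi Z)\to\Hom^{*}(\Phi P,\Sigma Y'),\qquad h\mapsto\partial\rho h.
  \end{equation*}
  The image of this map is annihilated by~\(x\), hence of finite length by the choice of~\(\ell\).
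  Lemma~\ref{lem:cover} gives a morphism \(F\to P^{\vee}\otimes Z\) with \(\Phi F\) free and with image~\(H\) in cohomology.
  Complete its adjoint to a triangle
  \begin{equation*}
    C\longrightarrow P\otimes F\xrightarrow{\;w\;}Z\xrightarrow{\;\delta'\;}\Sigma C
  \end{equation*}
  in~\(\C\). We denote the images of \(w\) and~\(\delta'\) under~\(\Phi\) by the same letters.
  A basis of~\(\Phi F\) splits \(\Phi(P\otimes F)\) into shifts of~\(\Phi P\), and the components of~\(w\) generate~\(H\).
  This has two consequences.
  \begin{itemize}
  \item[(a)] We have \(\partial\rho w=0\). Hence \(\partial\rho=(\Sigma c)\,\delta'\) for some \(c\colon\Phi C\to Y'\).
  \item[(b)] The morphism \(\iota\pi\beta\) lies in~\(H\) because \(\partial\rho\iota\pi=\partial\pi=0\).
    Hence \(\iota\pi\beta=w\gamma\) for some \(\gamma\colon\Phi P\to\Phi(P\otimes F)\).
  \end{itemize}

  \emph{Step 3: the retraction.}
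  Complete \(\alpha\) to a triangle
  \begin{equation*}
    Y'\xrightarrow{\;\alpha\;}\Phi P\xrightarrow{\;q\;}U\xrightarrow{\;\delta\;}\Sigma Y'.
  \end{equation*}
  Since \(\beta\alpha=x\), there is a \(b\colon U\to Q\) with \(bq=\pi\beta\) and \(\partial b=\delta\).
  By~(b) we have \(w\gamma=(\iota b)q\). Therefore \(\gamma\) and~\(\iota b\) extend to a morphism of triangles,
  which provides an \(a\colon Y'\to\Phi C\) with \((\Sigma a)\,\delta=\delta'\iota b\). Using~(a) we compute
  \begin{equation*}
    \Sigma(ca)\,\delta=(\Sigma c)\,\delta'\iota b=\partial\rho\iota b=\partial b=\delta.
  \end{equation*}
  So \(\id-ca\) factors through~\(\alpha\). This exhibits \(Y'\) as a retract of \(\Phi(C\oplus P)\).
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

We show by induction on \(r\ge0\) that a locally constant module~\(M\) is a retract in~\(D(R)\) of a realizable object.
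For \(r=0\) every module is free.

Let \(r>0\), and let \(\p\ne\m\) be a homogeneous prime.
The linear forms in~\(\p\) make up a proper subspace of~\(H^{2}(BT)\).
This subspace equals \(H^{2}(B(T/K))\) for a non-trivial subtorus~\(K\), and \(S_{K}\) is disjoint from~\(\p\).
By Lemma~\ref{lem:descent} there is an \(f\in S_{K}\) such that \(f\cdot\id_{M}\) factors through \(R\otimes_{R_{K}}N\) with \(N\) locally constant.
By induction \(N\) is a retract of~\(\Phi_{T/K}Z\) for a finite \(T/K\)-spectrum~\(Z\).
Then \(R\otimes_{R_{K}}N\) is a retract of~\(\Phi_{T}Z\), whence \(f\in J(M)\).
Thus \(J(M)\) is contained in no homogeneous prime other than possibly~\(\m\), and Proposition~\ref{prop:local-global} proves the claim.

In particular \(M\) is a direct summand of some \(H(\Phi Z)\), and Lemma~\ref{lem:manifolds} gives \(\eqref{m1}\Rightarrow\eqref{m3}\).
Compact smooth \(T\)-manifolds are finite \(T\)-CW complexes~\cite{Illman}, so that \(\eqref{m3}\Rightarrow\eqref{m2}\).
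The implication \(\eqref{m2}\Rightarrow\eqref{m1}\) is~\eqref{eq:localization}.

Finally, let \(M\) be locally constant and a \(j\)-th syzygy.
The module \(M'=\Tr\Omega^{j}\Tr M\) is locally constant, too, hence a summand of some \(H(\Phi Z_{0})\).
Define \(Z_{i+1}\) as the fibre of a morphism \(F\to Z_{i}\) as in Lemma~\ref{lem:cover} that is onto in cohomology.
Then \(H(\Phi Z_{j})=\Omega^{j}H(\Phi Z_{0})\) is a \(j\)-th syzygy.
Up to free summands we have \(M\cong\Omega^{j}M'\). So after adding spheres to~\(Z_{j}\), its cohomology has \(M\) as a direct summand.
By~(A), the manifold~\(N\) from Lemma~\ref{lem:manifolds} has the required properties.
\qed

\section{Consequences and applications}
\label{sec:applications}

\subsection{Other groups}

\begin{corollary}
  \label{cor:Lie}
  Let \(G\) be a compact connected Lie group with maximal torus~\(T\), and let \(M\) be a module over \(R^{W}=H^{*}(BG)\).
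  A shift of~\(M\) is a direct summand of \(H_{G}^{*}(X)\) for some closed smooth \(G\)-manifold~\(X\)
  if and only if \(R\otimes_{R^{W}}M\) is locally constant.
\end{corollary}

\begin{proof}
  The condition is necessary since \(\HT^{*}(X)=R\otimes_{R^{W}}H_{G}^{*}(X)\).
  If it holds, then a shift of \(R\otimes_{R^{W}}M\) is a summand of \(\HT^{*}(X)=H_{G}^{*}(G\times_{T}X)\) for a closed \(T\)-manifold~\(X\).
  Over~\(R^{W}\), the module \(M\) is a summand of \(R\otimes_{R^{W}}M\).
\end{proof}

\subsection{Vector bundles}

For the application to closed manifolds we need Theorem~\ref{thm:bundles} for dg~modules.

\begin{proposition}
  \label{prop:bundles}
  Let \(Y\) be perfect, and assume that \(H(Y)\) is free on the punctured spectrum.
  Then \(Y\oplus F\) is realizable for some free module~\(F\).
\end{proposition}

\begin{proof}
  We use induction on the projective dimension of~\(H(Y^{\vee})\). If it is~\(0\), then \(Y\) is free.
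  Otherwise choose a free module~\(F_{0}\) and a morphism \(F_{0}^{*}\to Y^{\vee}\) that is onto in cohomology.
  Complete its dual to a triangle
  \begin{equation*}
    Y\to F_{0}\to Y'\to\Sigma Y.
  \end{equation*}
  Then \(H(Y'^{\vee})=\Omega H(Y^{\vee})\) has smaller projective dimension.
  At each homogeneous prime \(\p\ne\m\) the object \(Y\) becomes free, and \(Y\to F_{0}\) becomes split injective.
  Hence \(H(Y')\) is free on the punctured spectrum, and the image~\(H\) of~\(F_{0}\) in~\(H(Y')\) has finite codimension.

  By induction, after adding the same free module to \(F_{0}\) and~\(Y'\) we may assume \(Y'=\Phi Z'\).
  Lemma~\ref{lem:cover} provides a morphism \(F\to Z'\) in~\(\C\) with \(\Phi F\) free and with image~\(H\). Let \(Z\) be its fibre.
  By Lemma~\ref{lem:schanuel} we have \(Y\oplus\Phi F\cong\Phi Z\oplus F_{0}\), and the right-hand side is realizable.
\end{proof}

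\begin{proof}[Proof of Theorem~\ref{thm:bundles} and Corollary~\ref{cor:AB}]
  The theorem follows from Proposition~\ref{prop:bundles} for \(Y=M\) and Lemma~\ref{lem:manifolds}.
  For the corollary, set
  \begin{equation*}
    M=\bigoplus_{i=1}^{r}\Omega^{r-i}\Ext_{R}^{r}(L_{i},R).
  \end{equation*}
  This module is free on the punctured spectrum, and \(\Ext_{R}^{i}(M,R)\cong L_{i}\) for \(1\le i\le r\).
  Realize \(M\oplus F\) by~\(Z\), and apply Lemma~\ref{lem:manifolds} to~\(Z^{\vee}\).
  We get a manifold~\(N\) such that \(\hHT_{*}(N)\) is the sum of~\(M[-l]\) and a free module. Now use~(B).
\end{proof}

\begin{remark}
  \label{rem:toral-rank}
  By Lemma~\ref{lem:finite-length}, every dg~module with finite-dimensional cohomology is realized by a free \(T\)-spectrum.
  This includes the complexes of rank less than~\(2^{r}\) found by Iyengar--Walker~\cite{IW}, when these are regarded as dg~modules.
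  Turning a spectrum into a space adds a fixed base point, so no counterexample to the toral rank conjecture arises in this way.
  See Amann--Zoller~\cite{AZ} for that conjecture, and VandeBogert~\cite{VandeBogert} for the proof of its analogue for \(2\)-tori.
\end{remark}

\subsection{Closed manifolds}

Proposition~\ref{prop:bundles} and Lemma~\ref{lem:manifolds} together give the following.

\begin{corollary}
  \label{cor:double}
  Let \(Y\) be as in Proposition~\ref{prop:bundles}. There is a closed connected orientable smooth \(T\)-manifold~\(X\) such that
  \(\HT^{*}(X)\cong H(Y)[l]\oplus H(Y^{\vee})[l']\oplus F\) for some \(l\),~\(l'\) and some free module~\(F\).
\end{corollary}

To prove Theorem~\ref{thm:closed} we need a~\(Y\) such that \(M\) is a summand of~\(H(Y)\) and both \(H(Y)\) and \(H(Y^{\vee})\) have depth at least~\(j\).
We obtain it by cutting the local cohomology of~\(M\) into two parts.

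\begin{lemma}
  \label{lem:cut}
  Let \(M\) be free on the punctured spectrum, and let \(1\le j<r\). There is an exact sequence
  \(0\to A\to M\oplus F\to B\to0\) of modules that are free on the punctured spectrum, with \(F\) free, such that
  \begin{enumerate}
  \item \(\depth A\ge r-j\), and \(\Ext_{R}^{i}(A,R)\cong\Ext_{R}^{i}(M,R)\) for \(1\le i<j\);
  \item \(\Ext_{R}^{i}(B,R)=0\) for \(1\le i\le j\).
  \end{enumerate}
\end{lemma}

\begin{proof}
  We work in the derived category of complexes of graded modules, and put \(c=r-j\).
  The truncation \(\tau^{\le r-1}\mathbf R\Gamma_{\m}(M)\) maps to~\(M\) and has cohomology of finite length.
  Represent it by a complex of finitely generated modules in degrees \(0\), \dots,~\(r-1\).
  Dividing out the acyclic subcomplex of elements of large internal degree, we get a complex~\(D\) of modules of finite length.
  Let \(D'\subset D\) be the subcomplex of the terms in degrees~\(\ge c\), and let \(G\to D'\) be a free resolution with \(G^{i}=0\) for \(i\ge r\).

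  The morphism \(G\to M\) is given by a chain map, so it factors through \(A=\coker(G^{-1}\to G^{0})\).
  Away from~\(\m\) the complex \(G\) is split exact, hence \(A\) is free on the punctured spectrum.
  The fibre of \(G\to A\) is a complex of free modules in positive degrees, whose local cohomology vanishes in degrees~\(\le r\).
  Therefore \(H_{\m}^{i}(A)=H^{i}(D')\) for \(i<r\).
  It follows that \(\depth A\ge c\), and that \(H_{\m}^{i}(A)\to H_{\m}^{i}(M)\) is onto for \(i=c\) and bijective for \(c<i<r\).
  By local duality this proves~(1).

  Choose a map \(A\to F\) to a free module such that \(F^{*}\to A^{*}\) is onto.
  It is split injective away from~\(\m\), and injective because \(\depth A>0\).
  Let \(B\) be the cokernel of \(A\to M\oplus F\).
  By local duality, \(H_{\m}^{r}(A)\to H_{\m}^{r}(M\oplus F)\) is injective.
  The long exact sequence now shows \(H_{\m}^{i}(B)=0\) for \(c\le i<r\), which is~(2).
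\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:closed}]
  The implication \(\eqref{c1}\Rightarrow\eqref{c2}\) follows from (A) and~(B).

  Assume~\eqref{c2}, and take the sequence from Lemma~\ref{lem:cut}.
  We have \(\depth A\ge r-j\ge j+2\), and therefore \(\depth B\ge j\).
  Choose a free presentation \(d\colon F_{1}\to F_{0}\) of~\(B\) and a lift \(F_{0}\to M\oplus F\).
  Composing \(d\) with this lift gives a map \(\delta\colon F_{1}\to A\) that vanishes on~\(\ker d\).
  The module \(A\) is reflexive. So dualizing a free presentation of~\(A^{*}\) gives an exact sequence
  \begin{equation*}
    0\to A\to F'\xrightarrow{\;d'\;}F''\to A'\to0
  \end{equation*}
  with \(\depth A'\ge j\). Let \(Y\) be the complex of free modules
  \begin{equation*}
    F_{1}\xrightarrow{\;(d,-\delta)\;}F_{0}\oplus F'\xrightarrow{\;(0,d')\;}F''.
  \end{equation*}
  From left to right, its cohomology modules are \(\Omega^{2}B\), then \((F_{0}\oplus A)/F_{1}\cong M\oplus F\), and~\(A'\).
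  They are free on the punctured spectrum and have depth at least~\(j\).

  The dual complex contains \(F_{0}^{*}\to F_{1}^{*}\) as a subcomplex, with quotient \(F''^{*}\to F'^{*}\).
  The connecting map \(A^{*}\to\Tr B\) sends \(\psi\) to the class of~\(\pm\psi\delta\).
  As \(\delta\) vanishes on~\(\ker d\), this class lies in \(\Ext_{R}^{1}(B,R)=0\).
  Hence the cohomology modules of~\(Y^{\vee}\) are \(\Omega^{2}(A^{*})\), an extension of~\(A^{*}\) by \(B^{*}=\Omega^{2}\Tr B\), and~\(\Tr B\).
  Dualizing free resolutions of \(A\) and~\(B\), we see that \(A^{*}\) is a \(j\)-th syzygy because \(\Ext_{R}^{i}(A,R)=0\) for \(1\le i\le j-2\),
  and that \(\Tr B\) is one because \(\Ext_{R}^{i}(B,R)=0\) for \(1\le i\le j\).
  So \(H(Y^{\vee})\), which is free on the punctured spectrum, has depth at least~\(j\).
  Corollary~\ref{cor:double} provides the manifold.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:maximal}]
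  We first show that \(\HT^{*}(X)\) is free on the punctured spectrum.
  Let \(K\) be a non-trivial subtorus and \(N=H_{T/K}^{*}(X^{K})\).
  By \eqref{eq:localization} and~\eqref{eq:torsionless}, the modules \(R\otimes_{R_{K}}\Ext_{R_{K}}^{i}(\Tr N,R_{K})\) are \(S_{K}\)-torsion for \(1\le i\le j\).
  By~\eqref{eq:regular} they vanish, so \(N\) is a \(j\)-th syzygy.
  The components of~\(X^{K}\) are closed orientable manifolds, and \(T/K\) has rank at most~\(2j\).
  Hence \(N\) is free by~(C), and so is \(S_{K}^{-1}\HT^{*}(X)\).
  Each homogeneous prime \(\p\ne\m\) is disjoint from~\(S_{K}\) for some non-trivial~\(K\), which proves the claim.

  Let \(Y_{0}=\Phi X_{+}\). By Atiyah duality and the Thom isomorphism, \(H(Y_{0}^{\vee})\) is a shift of~\(\HT^{*}(X)\).
  For \(0\le i<j\) choose triangles \(Y_{i+1}\to F_{i}\to Y_{i}\to\Sigma Y_{i+1}\), where \(F_{i}\) is free and maps onto~\(H(Y_{i})\).
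  They split away from~\(\m\), so the kernel of \(H(Y_{i}^{\vee})\to F_{i}^{*}\) has finite length.
  By induction on~\(i\) it follows that \(\depth H(Y_{i}^{\vee})\ge j-i\) and that
  \begin{equation*}
    0\to H(Y_{i}^{\vee})\to F_{i}^{*}\to H(Y_{i+1}^{\vee})\to0
  \end{equation*}
  is exact for \(i<j\). Thus \(H(Y_{0}^{\vee})=\Omega^{j}H(Y_{j}^{\vee})\).

  On the other hand, \(H(Y_{j})=\Omega^{j}\HT^{*}(X)\) has projective dimension at most \(r-2j=1\).
  So \(Y_{j}\) is the cone of an injective map \(G_{1}\to G_{0}\) of free modules, and \(Y_{j}^{\vee}\) is the fibre of \(G_{0}^{*}\to G_{1}^{*}\).
  The cokernel \(E=\Ext_{R}^{1}(H(Y_{j}),R)\) of the latter map has finite length, and its kernel is~\(\Omega^{2}E\).
  Hence \(H(Y_{j}^{\vee})\cong E[1]\oplus\Omega^{2}E\). This proves the first assertion, with \(L\) a shift of~\(E\).

  For the converse, let \(G_{*}\) be the minimal free resolution of~\(L_{0}\), and let \(Y\) be the cone of \(G_{j+1}\to G_{j}\).
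  Then \(H(Y)=\Omega^{j}L_{0}\oplus\Omega^{j+2}L_{0}[-1]\).
  The dual of~\(G_{*}\) resolves \(\Ext_{R}^{r}(L_{0},R)\), and \(r-j-1=j\).
  So \(Y^{\vee}\) is a shift of the analogous cone for \(\Ext_{R}^{r}(L_{0},R)\). Apply Corollary~\ref{cor:double}.
\end{proof}

\section{Examples}
\label{sec:examples}

\subsection{A module that does not occur}

Local constancy is stronger than the requirement that all associated primes be generated by linear forms.
Let \(R=\Q[u,v,s_{1},s_{2}]\) and
\begin{equation*}
  M=R\big/\bigl(u^{2},\,uv,\,v^{2},\,s_{1}u-s_{2}v\bigr).
\end{equation*}
This is the coordinate ring of a double line in~\(\PP^{3}\), and its only associated prime is~\((u,v)\).
Let \(K\) be the subtorus with \(R_{K}=\Q[u,v]\).

The derivation \(\partial/\partial s_{1}\) acts on every module of the form \(S_{K}^{-1}R\otimes_{R_{K}}N\).
Composing with the inclusion and the projection, we get an operator satisfying the Leibniz rule on any direct summand.
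The annihilator of such a summand is therefore stable under~\(\partial/\partial s_{1}\).
But \(s_{1}u-s_{2}v\) annihilates \(S_{K}^{-1}M\), and its derivative~\(u\) does not.
So no shift of~\(M\) is a direct summand of the equivariant cohomology of a finite \(T\)-CW complex.

\subsection{Modules that occur}

Let \(\mathcal A\) be an arrangement of rational hyperplanes in the Lie algebra of~\(T\), and let \(D(\mathcal A)\) be its module of logarithmic derivations.
Inverting \(S_{K}\) discards the hyperplanes that do not contain the Lie algebra of~\(K\),
and the module of the remaining arrangement is extended from~\(R_{K}\).
So \(D(\mathcal A)\) is locally constant, and it is reflexive.
By Theorem~\ref{thm:main} a shift of it is a summand of the equivariant cohomology of a compact manifold with an exact Chang--Skjelbred sequence.

For even \(r\ge4\), let \(M\) be the module of sections of the null-correlation bundle on~\(\PP^{r-1}_{\Q}\).
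It is indecomposable and has two non-zero local cohomology modules below degree~\(r\), so it is not a syzygy of a module of finite length.
Theorem~\ref{thm:bundles} realizes it up to a shift and a free summand.
For \(r\ge6\), Theorem~\ref{thm:closed} with \(j=2\) places it in a closed orientable manifold with reflexive equivariant cohomology.
By \cite[Cor.~1.3]{AFP}, the equivariant Poincar\'e pairing of that manifold is perfect.

Finally, let \(1\le j<r/2\), and let \(L\ne0\) be any module of finite length.
By Theorems \ref{thm:closed} and~\ref{thm:maximal} there is a closed orientable manifold
whose equivariant cohomology is a syzygy of order exactly~\(j\) and contains a shift of~\(\Omega^{j}L\) as a summand.
One recovers \(L\) from this summand as its local cohomology in degree~\(j\).
For each of the orders realized by big polygon spaces, the modules that occur are thus at least as varied as the graded modules of finite length in \(r\)~variables.

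\end{document}
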